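\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newcommand{\de}{\leftarrow}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}
\newtheorem{theorem}{Theorem}

\title{When partially free word order gives an MCFL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The permutation closure of a regular language is a multiple context-free language (MCFL). We determine how far this extends if only some pairs of symbols may change places. The closure of every regular language is an MCFL if and only if the graph of commuting pairs has no induced path or cycle on four vertices. The same condition characterizes the free partially commutative monoids whose word problem is an MCFL, and the right-angled Artin groups in which the geodesics of every rational subset form an MCFL. The proof rests on a necklace splitting theorem that satisfies arbitrarily many nested equations with a bounded number of cuts. Unlike for permutation closure, the grammars may need a dimension exponential in the size of the alphabet.
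\end{abstract}

\section{Introduction}

If any two adjacent symbols are allowed to change places, then the regular language $(abc)^*$ turns into the language MIX. \citet{JO85} offered MIX as an example of a word order too free for a grammar of natural language. Nevertheless, \citet{SA15} found a multiple context-free grammar (MCFG) for it, by way of the language $\mathbf{O}_2$. Here $\mathbf{O}_n$ consists of the strings in which $a_i$ and $\ov{a}_i$ are equally frequent, for $1\leq i\leq n$. \citet{NE16} gave a second proof, with a view to higher $n$. \citet{HO18} then showed by necklace splitting that every $\mathbf{O}_n$ is an MCFL, and \citet{GE22} obtained the optimal dimension $n$. It follows that the permutation closure of any regular language is an MCFL.

These results concern complete freedom of order. \citet{BA81} already remarked that scrambling in natural language is confined by boundaries. Some elements move only within a small domain, while others may cross its borders. The standard mathematical model of such partial freedom is a \emph{partial commutation} \citep{DI95}. It is given by a graph $(\Sigma,I)$ without loops on a finite non-empty alphabet $\Sigma$. We write $u\equiv w$ if $w$ results from $u$ by repeatedly exchanging adjacent symbols that are joined by an edge. The \emph{closure} of a language $L$ is
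\[ [L]=\{w \mid w\equiv u \mbox{ for some } u\in L\}. \]
The complete graph gives permutation closure.

\citet{CL90} characterized the commutations that turn all regular languages into context-free ones. \citet{AA89} proved that emptiness of $[L]\cap[L']$ is decidable for regular $L$ and $L'$ exactly if the graph has no induced path on four vertices ($P_4$) and no induced cycle on four vertices ($C_4$). \citet{LO08} found the same boundary for rational subsets of the \emph{right-angled Artin group} $G(\Sigma,I)$, which is generated by $\Sigma$ subject to $ab=ba$ for the edges. \citet{GI18} used the same two graphs to exclude MCFGs for the word problems of such groups.

We show that everything on the decidable side of this boundary is within the reach of MCFGs. Below, $w^R$ is the reversal of $w$, and $\Sigma^{\pm}$ consists of the symbols of $\Sigma$ and their inverses. A string over $\Sigma^\pm$ is \emph{geodesic} if no shorter string represents the same group element.

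\begin{theorem}\label{thm:main}
For every graph $(\Sigma,I)$, the following are equivalent.
\begin{enumerate}
\item[(a)] The graph has no induced $P_4$ and no induced $C_4$.
\item[(b)] For every regular $L\subseteq\Sigma^*$, the closure $[L]$ is an MCFL.
\item[(c)] The word problem $\{u\,\$\,w^R\mid u\equiv w\}$ of the monoid $\Sigma^*/{\equiv}$ is an MCFL.
\item[(d)] For every regular $L\subseteq(\Sigma^\pm)^*$, the geodesic strings that are equal in $G(\Sigma,I)$ to some string of $L$ form an MCFL.
\end{enumerate}
If these hold and the largest clique has $h$ vertices, then dimension $6\cdot4^h(h+2)!$ suffices in (b) and (d), whatever $L$ is, and twice that suffices in (c). For each $h\geq2$, there is such a graph on $2h-1$ vertices for which (b) requires dimension at least $2^{h-2}$.
\end{theorem}

The new part of the equivalence is that (a) implies the other statements. The proofs for $\mathbf{O}_n$ do not give this. They divide a string into two parts subject to $n$ equations, at the price of about one cut per equation. Under a partial commutation, each domain within a string has equations of its own, and the number of domains is unbounded. Our remedy is to cut only a few domains, and to divide each of these in a prescribed proportion. The passage from halves to arbitrary proportions adapts an argument of \citet{ST85}. The resulting splitting theorem also shows that automata with integer counters and nested zero tests, the model of \citet{HA19}, accept only MCFLs.

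\section{Initial problem}
\label{sec:problem}

We read the rules of an MCFG as implications between predicates on strings. The \emph{dimension} of the grammar is the largest number of arguments of a predicate. Three facts from \citet{SE91} will be used. The MCFLs of a given dimension are closed under rational transductions, which include homomorphisms and intersection with regular languages. Every MCFL is semilinear. Lastly, $\{c_1^n\cdots c_r^n\mid n\geq0\}$ requires dimension at least $r/2$.

We first replace commutation by counting. Fix $h\geq1$. Consider a finite alphabet that consists of \emph{separators} $\#_1,\ldots,\#_h$ and of \emph{letters}. Each letter has a \emph{level} in $\{1,\ldots,h\}$ and a \emph{sign} $+1$ or $-1$. The \emph{$j$-blocks} of a string are the pieces obtained by cutting it just before every $\#_i$ with $i\leq j$. Thus each $j$-block is a concatenation of $(j+1)$-blocks.

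A set $X$ of positions in a string is \emph{balanced} if, for every $j$ and every $j$-block, the signs of the letters of level $j$ that lie in both $X$ and the block add up to $0$. Let $N$ be the language of strings in which the set of all positions is balanced.

One may think of $h$ integer counters that start and end at zero, where $\#_j$ tests counters $j,\ldots,h$ for zero. The language of any automaton with such counters and tests is a rational transduction of a language $N$. Without separators, we are back at $\mathbf{O}_h$.

\begin{theorem}\label{thm:nested}
The language $N$ is an MCFL of dimension at most $6\cdot4^h(h+2)!$.
\end{theorem}

The proof occupies Sections~\ref{sec:grammar} to~\ref{sec:discrete}. Here we explain why it gives (b) and (c).

By \citet{WO65}, statement (a) holds exactly if $\Sigma$ can be arranged as a rooted forest in which two distinct symbols commute if and only if one is an ancestor of the other. Fix such a forest, and give its roots depth $1$. The largest depth is the size $h$ of the largest clique.

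For each $a\in\Sigma$ we take two letters $a$ and $\ov a$. Both have the depth of $a$ as their level, and their signs are $+1$ and $-1$, respectively. For a string $z$, let $\pi(z)$ retain only the unbarred letters, and let $\ov\pi(z)$ retain only the barred letters, with the bars removed.

Call $z$ \emph{coherent} if, for every $j$ and every $j$-block, the letters of level at least $j$ in that block all belong to the subtree of a single vertex of depth $j$, bars being ignored. This is a regular condition. Let $T$ consist of the coherent strings in $N$. We claim:
\begin{equation}\label{eq:twin}
u\equiv w \quad\Longleftrightarrow\quad \pi(z)=u \mbox{ and } \ov\pi(z)=w \mbox{ for some } z\in T.
\end{equation}
For example, let root $d$ have children $a$ and $c$, and let $b$ be a child of $a$. Then $abcd\equiv dbac$ is witnessed by $z=\ov d\,a\,b\,\ov b\,\ov a\,\#_2\,c\,\ov c\,d$.

First let $z\in T$. We show, for $j$ from $h$ down to $1$, that each $j$-block has equivalent images under $\pi$ and $\ov\pi$ once its letters of level less than $j$ are deleted. If the letters of level $j$ are deleted as well, then the images are equivalent, by the statement for the $(j+1)$-blocks, or because they are empty if $j=h$. By coherence, the letters of level $j$ in the block are $a$ and $\ov a$ for a single $a$, and this $a$ commutes with all deeper letters in the block. By balance, $a$ and $\ov a$ are equally frequent there. Restoring them therefore keeps the images equivalent. The case $j=1$ gives $\pi(z)\equiv\ov\pi(z)$.

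For the converse, let $F$ be the whole forest, with $j=1$, or the forest of proper descendants of a vertex of depth $j-1$. Let $u\equiv w$ be strings over $F$. By induction on the size of $F$, we construct $z\in T$ with images $u$ and $w$ that contains no $\#_i$ with $i<j$. If $u$ is empty, take $z=\ep$.

Otherwise, divide $u$ and $w$ into maximal factors that each stay within one tree of $F$. Symbols from different trees never commute. So we obtain $u=u_1\cdots u_r$ and $w=w_1\cdots w_r$, where $u_i\equiv w_i$ are over the same tree. Let $a$ be the root of that tree. Deleting $a$ from $u_i$ and $w_i$ leaves equivalent strings, for which the inductive hypothesis provides a witness. Into this witness we insert occurrences of $a$ and $\ov a$ so that its images become $u_i$ and $w_i$, and we call the result $z_i$. The inserted letters are equal in number, and they play no role in the conditions for levels greater than $j$. Hence $z=z_1\#_jz_2\#_j\cdots\#_jz_r$ is as required. This proves (\ref{eq:twin}).

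Statement (b) now follows from Theorem~\ref{thm:nested}, with the same dimension, because
\[ [L]=\ov\pi\bigl(T\cap\pi^{-1}(L)\bigr). \]
For (c), take an MCFG for $T$ and replace each argument $x$ by two arguments, which stand for $\pi(x)$ and $\ov\pi(x)^R$. In each rule, the second of these is assembled in reverse order. A new start rule joins the final two arguments with $\$$. This doubles the dimension.

\section{The grammar}
\label{sec:grammar}

The grammar for $N$ depends on a number $k$, to be fixed in Section~\ref{sec:discrete}. For a string $x$, let $s(x)$ be the least $j$ such that $\#_j$ occurs in $x$. The least element of an empty set is taken to be $\infty$, and $\#_\infty$ denotes the empty string $\ep$.

For $1\leq r\leq k$, there is a predicate $R_{e,g}$ with $r$ arguments for all sequences $e=(e_1,\ldots,e_r)$ and $g=(g_1,\ldots,g_{r-1})$ over $\{1,\ldots,h,\infty\}$. The sequence $e$ describes the arguments and $g$ describes the gaps between them. More precisely, a tuple $(w_1,\ldots,w_r)$ \emph{fits} $(e,g)$ if $s(w_i)=e_i$ for all $i$ and
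\[ w_1\,\#_{g_1}\,w_2\,\#_{g_2}\cdots\#_{g_{r-1}}\,w_r\in N. \]
The rules are:
\begin{eqnarray}
S(x) &\de& R_{(e_1),()}(x) \label{rule:s}\\
R_{e,g}(t_1,\ldots,t_r) &\de& R_{e',g'}(x_1,\ldots,x_p)\ \ R_{e'',g''}(y_1,\ldots,y_q) \label{rule:bin}\\
R_{e,g}(w_1,\ldots,w_r) &\de& \label{rule:ax}
\end{eqnarray}
There is an axiom (\ref{rule:ax}) for every tuple of total length at most $k$ that fits $(e,g)$.

In (\ref{rule:bin}), the $t_i$ are strings of variables, and $t_1\cdots t_r$ is an interleaving of $x_1\cdots x_p$ and $y_1\cdots y_q$. The subscripts must agree in the following sense. In the string $t_1\#_{g_1}\cdots\#_{g_{r-1}}t_r$, give the value $e'_i$ to $x_i$, the value $e''_i$ to $y_i$, and the value $j$ to $\#_j$. We require that:
\begin{itemize}
\item $e_i$ is the least value in $t_i$;
\item $g'_i$ is the least value strictly between $x_i$ and $x_{i+1}$; and
\item $g''_i$ is the least value strictly between $y_i$ and $y_{i+1}$.
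\end{itemize}
The grammar contains all rules of this form, which are finite in number.

A \emph{run} of a set of positions is a maximal interval contained in it. Two letters lie in the same $j$-block exactly if no $\#_i$ with $i\leq j$ stands between them. This has the following consequence.
\begin{quote}
$(*)$ Let $w=v_0w_1v_1\cdots w_rv_r$. The positions of $w_1,\ldots,w_r$ together form a balanced set in $w$ if and only if $w_1\#_{s(v_1)}w_2\cdots\#_{s(v_{r-1})}w_r\in N$.
\end{quote}

It follows by induction that every tuple derived for $R_{e,g}$ fits $(e,g)$. Indeed, in an application of (\ref{rule:bin}), consider the string that results from $t_1\#_{g_1}\cdots\#_{g_{r-1}}t_r$ by substitution. By $(*)$, the positions that come from the $x_i$ form a balanced set, and so do those that come from the $y_i$. All other positions hold separators, so the string is in $N$. Hence the grammar generates only strings in $N$.

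For the other inclusion we will need the following.
\begin{quote}
$(**)$ Every balanced set with at most $k$ runs and more than $k$ positions is the disjoint union of two non-empty balanced sets, each with at most $k$ runs.
\end{quote}
Assume $(**)$ and let $w\in N$. A non-empty balanced set $X$ in $w$ with at most $k$ runs determines a tuple, made of the factors of $w$ at its runs. It also determines $e$ and $g$, by applying $s$ to these factors and to the factors between them. We show by induction on $|X|$ that the tuple is derived for $R_{e,g}$.

By $(*)$ the tuple fits $(e,g)$, so if $|X|\leq k$ we have an axiom. Otherwise $(**)$ divides $X$ into $X'$ and $X''$, whose tuples are derived by the inductive hypothesis. Each run of $X$ is a concatenation of runs of $X'$ and $X''$, and this defines the $t_i$. The stretch between two consecutive runs of $X'$ consists of runs of $X''$ and gaps of $X$, and symmetrically for $X''$. So the subscripts agree and (\ref{rule:bin}) applies.

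Taking all positions of $w$ for $X$, we obtain $S(w)$ by (\ref{rule:s}). The empty string is covered by an axiom. The remaining task is to find a $k$ for which $(**)$ holds.

\section{Continuous view}
\label{sec:continuous}

For the moment we allow letters to be cut into fractions. All intervals in this section are half-open, all sets are finite unions of intervals, and all functions are step functions with finitely many steps.

A \emph{necklace of depth $h\geq0$} consists of an interval $A$, partitions $P_1,\ldots,P_h$ of $A$ into finitely many intervals, each refining the one before, and real functions $f_1,\ldots,f_h$ on $A$. A set $U\subseteq A$ is \emph{balanced} if
\[ \int_{U\cap B}f_j=0 \qquad\mbox{for all $j$ and all $B\in P_j$.} \]
As part of the definition of a necklace, we require that $A$ itself is balanced. The \emph{cuts} of $U$ are its boundary points in the interior of $A$.

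Let further functions $\varphi_1,\ldots,\varphi_m$ on $A$ be given, with $m\geq1$. For $0\leq\lambda\leq1$, a \emph{$\lambda$-share} is a balanced set $U$ such that
\[ \int_U\varphi_i=\lambda\int_A\varphi_i\qquad\mbox{for } 1\leq i\leq m. \]
Define
\[ \beta(0,m)=m,\qquad \beta(h,m)=m\,\bigl(2\beta(h-1,m+1)+2\bigr). \]
We will prove two statements, each for all $m$, all necklaces of depth $h$ and all $\varphi_1,\ldots,\varphi_m$:
\begin{itemize}
\item[$(\mathrm H_h)$] there is a $\frac12$-share with at most $\beta(h,m)$ cuts;
\item[$(\mathrm S_h)$] for every $\lambda\in[0,1]$, there is a $\lambda$-share with at most $2\beta(h,m)$ cuts.
\end{itemize}
Note that the bounds do not depend on the number of intervals in the partitions.

Statement $(\mathrm H_0)$ is the theorem of \citet{HR65}: for any $m$ integrable functions on an interval, there is a set with at most $m$ cuts that carries half the integral of each. No other topology is needed.

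\subsection*{From halves to arbitrary shares}

Assume $(\mathrm H_h)$ and write $\beta=\beta(h,m)$. Let $\Lambda$ be the set of $\lambda$ for which there is a $\lambda$-share with at most $2\beta$ cuts. Then $1\in\Lambda$, as $A$ is balanced. If $U$ is a $\lambda$-share, then $A\setminus U$ is a $(1-\lambda)$-share with the same cuts. So $\Lambda$ is closed under $\lambda\mapsto1-\lambda$.

It is also closed under $\lambda\mapsto\lambda/2$. Let $U$ be a $\lambda$-share with at most $2\beta$ cuts, and multiply all $f_j$ and $\varphi_i$ by the indicator function of $U$. As $U$ is balanced, this is again a necklace. For it, $(\mathrm H_h)$ provides a $\frac12$-share $V$ with at most $\beta$ cuts. In terms of the original necklace, $U\cap V$ and $U\setminus V$ are both $\frac\lambda2$-shares.

Each cut of $U$ is a cut of exactly one of these two sets. Any other cut of either set is a cut of $V$. Their numbers of cuts therefore add up to at most $2\beta+2\beta$, and one of them has at most $2\beta$ cuts.

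By induction on the denominator, $\Lambda$ now contains every dyadic fraction in $[0,1]$. A set with at most $2\beta$ cuts is described by a non-decreasing sequence of $2\beta$ points in the closure of $A$, together with a choice of the odd or the even intervals between them. These descriptions form a compact space, on which all the integrals above are continuous. Hence $\Lambda$ is closed, so $\Lambda=[0,1]$. This is $(\mathrm S_h)$.

\subsection*{Adding a level}

Let $h\geq1$, assume $(\mathrm S_{h-1})$, and consider a necklace of depth $h$. Let $\psi_i$ be the function that is constant on each $B\in P_1$, where it equals the average of $\varphi_i$ over $B$. By the Hobby--Rice theorem, some set $V$ with at most $m$ cuts carries half the integral of each $\psi_i$. This $V$ need not be balanced. We use only the proportion $\lambda_B$ of the length of $B$ that it occupies, for each $B\in P_1$.

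If the interior of $B$ contains no cut of $V$, then $V\cap B$ is empty or all of $B$, and we put $U_B=V\cap B$. Let $t\leq m$ be the number of other intervals $B\in P_1$. Each of these is a necklace of depth $h-1$, with the restrictions of $P_2,\ldots,P_h$ and $f_2,\ldots,f_h$. We apply $(\mathrm S_{h-1})$ to it with the $m+1$ functions
\[ \varphi_1,\ldots,\varphi_m,\ f_1, \]
and let $U_B$ be the resulting $\lambda_B$-share.

Let $U$ be the union of all $U_B$. It satisfies the equations for $f_2,\ldots,f_h$ by construction. For every $B\in P_1$ we also have
\[ \int_{U\cap B}f_1=\lambda_B\int_Bf_1=0, \]
so $U$ is balanced. Furthermore,
\[ \int_U\varphi_i=\sum_{B\in P_1}\lambda_B\int_B\varphi_i=\int_V\psi_i=\frac12\int_A\varphi_i. \]
Each of the $t$ special intervals accounts for at most $2\beta(h-1,m+1)$ cuts of $U$ in its interior and two at its ends. Every other cut of $U$ is one of the at most $m-t$ remaining cuts of $V$. The total is at most $\beta(h,m)$, which proves $(\mathrm H_h)$.

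Both statements thus hold for all $h$. From $\beta(h,m)\leq4m\,\beta(h-1,m+1)$ we obtain
\[ \beta(h,2)\leq4^h(h+2)!. \]

\section{Discrete view}
\label{sec:discrete}

We now prove $(**)$ for $k=6\beta$, where $\beta=\beta(h,2)$. Let $X$ be a balanced set in a string of length $n$, with at most $k$ runs and more than $k$ positions.

Identify position $p$ with the interval $[p-1,p)$ of $A=[0,n)$, and let $P_j$ be the partition into $j$-blocks. On a position of $X$ that holds a letter of level $j$, let $f_j$ be the sign of that letter, and let $f_j$ be $0$ elsewhere. As $X$ is balanced, this is a necklace.

Let $\varphi_1$ be the indicator function of $X$, and $\varphi_2$ that of the set of first positions of the runs of $X$. The first will ensure that both parts are non-empty, and the second that they have few runs. By $(\mathrm H_h)$, there is a $\frac12$-share $U$ with at most $\beta$ cuts.

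For $p\in X$, let $\tau_p$ be the length of $U\cap[p-1,p)$. Call $p$ \emph{broken} if $0<\tau_p<1$. A broken position has a cut in its interior, so there are at most $\beta$ of them. For each $j$ and each $j$-block we have an equation
\[ \sum_p\sigma_p\tau_p=0, \]
where $p$ ranges over the positions of $X$ in the block that hold letters of level $j$, and $\sigma_p$ is the sign. Each position occurs in at most one equation.

If an equation contains a non-integral $\tau_p$, it contains a second one, say $\tau_q$. Replace them by $\tau_p+\sigma_p\delta$ and $\tau_q-\sigma_q\delta$, increasing $\delta$ from $0$ until one of them reaches $0$ or $1$. The equation continues to hold. Repeating this, and rounding arbitrarily at separators, we make every $\tau_p$ equal to $0$ or $1$, with changes at broken positions only. Let $X'$ and $X''$ consist of the positions of $X$ with final value $1$ and $0$, respectively. Then $X'$ is balanced, and hence so is $X''$.

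Because of $\varphi_1$, each of the two sets has at least $|X|/2-\beta>0$ elements. Because of $\varphi_2$, each contains at most $k/2+\beta$ first positions of runs of $X$.

Any other run of $X'$ or $X''$ starts at a position $p$ such that $p-1$ belongs to the other set. Then either one of these two positions was broken, or their common end point is a cut of $U$. Each cut is responsible for at most two such $p$. So $X'$ and $X''$ each have at most
\[ k/2+\beta+2\beta=k \]
runs. This establishes $(**)$, and with it Theorem~\ref{thm:nested} and the implications from (a) to (b) and (c).

\section{From strings to groups}
\label{sec:groups}

We next derive (d) from (a). Cancellation now has to be removed first, for which we adapt the saturation of automata that \citet{BE69} introduced for free groups.

The group of a forest is the free product of the groups of its trees. The group of a tree is the direct product of $\mathbb Z$, generated by the root, and the group of the forest of proper descendants of the root. The \emph{syllables} of a string over a forest $F$, with inverses allowed, are its maximal non-empty factors within one tree. We call the string \emph{tidy} if each syllable is non-trivial in the group, and becomes a tidy string over the descendants of the root when the root and its inverse are deleted. The empty string is tidy.

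Every geodesic string is tidy. Its syllables are non-empty geodesics, hence non-trivial, and they remain geodesic when the root and its inverse, which are central in the group of the tree, are deleted.

Define $T$, $\pi$ and $\ov\pi$ as in Section~\ref{sec:problem}, but with letters $x$ and $\ov x$ for all $x\in\Sigma^\pm$. The letters $a$ and $\ov{a^{-1}}$ have sign $+1$, the letters $a^{-1}$ and $\ov a$ have sign $-1$, and all four have the depth of $a$ as their level.

The first half of the proof of (\ref{eq:twin}) shows that $\pi(z)$ and $\ov\pi(z)$ are equal in the group for $z\in T$, with exponent sums in place of numbers of occurrences. The second half shows that any two tidy strings that are equal in the group arise in this way. Indeed, by the normal form theorem for free products, their syllables correspond and are equal in the group. Corresponding syllables then have the same exponent sum of the root, and deleting the root and its inverse leaves two tidy strings that are again equal in the group.

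It remains to make the strings of $L$ tidy. For the induction, we allow an additional finite alphabet $\Theta$. The \emph{value} of a string over $F^\pm\cup\Theta$ consists of the group element represented by its $F$-part and the Parikh vector of its $\Theta$-part. We claim:
\begin{quote}
For every regular $L\subseteq(F^\pm\cup\Theta)^*$, there is a regular $L'$ with the same set of values, such that each of these values is attained by a string in $L'$ whose $F$-part is tidy.
\end{quote}
We use a result of \citet[Section~3]{LO08}. For the group of a forest $F$ and any regular language over $F^\pm\cup\Theta$, the $\Theta$-vectors of those strings whose $F$-part is trivial in the group form a semilinear set.

The claim is clear for empty $F$. Otherwise take a finite automaton for $L$, with state set $Q$. To \emph{add} a regular language from $p$ to $q$ means to attach an automaton for it, with fresh states, by $\ep$-transitions from $p$ and to $q$. We do this in two rounds.
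\begin{enumerate}
\item For all $p,q\in Q$, the $\Theta$-vectors of the paths from $p$ to $q$ with trivial group element form a semilinear set. Add from $p$ to $q$ a regular language over $\Theta$ with this Parikh image.
\item For all $p,q\in Q$ and each tree of $F$, with root $a$, let $K$ be the set of strings over that tree and $\Theta$ that lead from $p$ to $q$ after the first round. Apply the inductive hypothesis to $K$, for the forest of proper descendants of $a$ and the additional alphabet $\Theta\cup\{a,a^{-1}\}$. Add the resulting $K'$ from $p$ to $q$.
\end{enumerate}
As $a$ is central in the group of its tree, $K$ and $K'$ also have the same values with respect to $F$ and $\Theta$. So neither round changes the values of paths between states of $Q$. Let $L'$ be the language of the final automaton.

Given a value of $L$, choose an accepting path with this value in the automaton after the first round, with as few symbols from $F^\pm$ as possible. For each syllable of its $F$-part, the subpath from the first to the last symbol of the syllable joins two states of $Q$. The syllable is non-trivial, since otherwise a path added in the first round could replace the subpath. Now replace each such subpath by a string of the appropriate $K'$ that has the same value and is tidy on the descendants of the root. The syllables keep their group elements, so the resulting $F$-part is tidy. This proves the claim.

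Take $\Theta=\emptyset$ and let $F$ be the whole forest. The language in (d) then consists of the geodesic strings in
\[ \ov\pi\bigl(T\cap\pi^{-1}(L')\bigr). \]
The geodesic strings of a right-angled Artin group form a regular language \citep{LO02}. So (d) follows, with the dimension given by Theorem~\ref{thm:nested}.

\section{The limits}
\label{sec:limits}

Each of (c) and (d) implies (b). For (c), intersect the word problem with $\Sigma^*\,\$\,L^R$ and erase everything from $\$$ onward. For (d), let $L\subseteq\Sigma^*$. By comparing lengths and exponent sums, a geodesic equal to a string of $L$ contains no inverses, and every string without inverses is geodesic. The monoid embeds in the group \citep{DI90}, so the language in (d) is just $[L]$.

To see that (b) implies (a), we use a small instance of the simulation of counters that underlies the undecidability result of \citet{AA89}. Suppose there is an induced $P_4$ or $C_4$. We can name its vertices so that $ab$, $bc$ and $cd$ are edges, while $ac$ and $bd$ are not. Let
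\[ L=b\,\bigl(a\,d\,(cb)^+\bigr)^+,\qquad K=\bigl(a\,(ccb)^+\,d\bigr)^+\,b^+. \]
Two strings are equivalent exactly if they have the same projection onto every single symbol and every non-commuting pair \citep{CO85}. Consider strings of $L$ and $K$ with equally many $a$'s:
\[ u=b\prod_{i=1}^{\ell}a\,d\,(cb)^{n_i},\qquad w=\Bigl(\prod_{i=1}^{\ell}a\,(ccb)^{m_i}\,d\Bigr)\,b^r. \]
Their projections onto $\{a,d\}$ always agree. Those onto $\{a,c\}$ agree exactly if $n_i=2m_i$ for all $i$. Those onto $\{b,d\}$ agree exactly if $m_1=1$, $m_{i+1}=n_i$ for $i<\ell$, and $r=n_\ell$. Therefore $[L]\cap K$ has one string for each $\ell\geq1$, and this string contains $2^{\ell+1}-2$ occurrences of $c$. This is not semilinear, so $[L]$ is not an MCFL.

We turn to the lower bound on the dimension. Let the tree $F_1$ consist of one vertex $a_1$. Let $F_{j+1}$ have a new root $a_{j+1}$, with the tree $F_j$ and a new leaf $b_j$ below it. Then $F_h$ has depth $h$ and $2h-1$ vertices.

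Define regular expressions $U_j$ and $W_j$, each with $2^{j-1}$ stars, by
\[ U_1=W_1=a_1^*,\qquad U_{j+1}=\widehat U_j\,b_j\,U_j,\qquad W_{j+1}=W_j\,b_j\,\widehat W_j, \]
where the hat means that $a_{j+1}$ is appended to the string under the first star. An \emph{instance} of such an expression results from choosing an exponent for each star.

An instance of $U_j$ is equivalent to an instance of $W_j$ exactly if all exponents in both are the same. This is clear for $j=1$. For $j+1$, the root $a_{j+1}$ commutes with everything, and $b_j$ commutes with nothing in $F_j$. So equivalence means that the numbers of occurrences of $a_{j+1}$ agree, and that after their deletion the two left halves are equivalent, as are the two right halves. By induction, the latter means that the left halves have a common exponent $n$ and the right halves a common exponent $n'$. The former then says that $n=n'$.

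A finite transducer can read a string as an instance of $W_h$ and write $c_i$ for each repetition under the $i$-th star. It maps $[U_h]$ onto $\{c_1^n\cdots c_r^n\mid n\geq0\}$ with $r=2^{h-1}$. So $[U_h]$ requires dimension at least $2^{h-2}$. This completes the proof of Theorem~\ref{thm:main}.

Finally, regularity of $L$ in (b) cannot be weakened to context-freeness, even if only $a$ and $b$ commute and there is just one more symbol $c$. The linear grammar with start symbol $P$ and rules $P\to aPa\mid cQ$ and $Q\to bQb\mid Pc\mid cc$ generates the strings
\[ a^{n_1}\,c\,b^{m_1}a^{n_2}\,c\cdots c\,b^{m_{\ell-1}}a^{n_\ell}\,c\,b^{m_\ell}\;cc\;b^{m_\ell}a^{n_\ell}\,c\cdots c\,b^{m_1}a^{n_1}. \]
Intersecting the closure with $ac\,((aab)^+c)^*\,b^+\,cc\,(ab)^+(c\,(ab)^+)^*$ imposes exactly the conditions $n_1=1$, $m_i=n_i$ and $n_{i+1}=2m_i$. The number of $b$'s is then $2^{\ell+1}-2$, which again rules out an MCFG.

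\section{Conclusions and outlook}

The membership of MIX and $\mathbf{O}_n$ in the MCFLs turns out to be one case of a dichotomy. If the freedom of order is organized in nested domains, that is, along a forest, then MCFGs capture its effect on all regular languages. Under any other partial commutation, semilinearity is lost after intersection with a regular language. Our proof shares with those of \citet{HO18} and \citet{GE22} the plan of repeatedly dividing a tuple into two balanced tuples. It differs in that the equations of a domain are only considered once that domain is cut.

We have not determined the least sufficient dimension. In the worst case it lies between $2^{h-2}$ and $2^{O(h\log h)}$. The factorial in the upper bound arises because each of the $m$ domains that are cut is divided proportionally for all $m$ functions, which may be more than is necessary. Neither do we treat semi-commutations, where a symbol may pass another in one direction only. These would give a closer model of leftward movement, but they lead to inequalities in place of our equations, and the argument of Section~\ref{sec:continuous} does not cover them.

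\end{document}
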